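\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\newcommand{\E}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\,\vert\,}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\LL}{\mathfrak{l}}

\begin{document}
\title{Integrable coalgebras of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, we find all sets of words, and all weights on words, for which cutting out factors gives the leading term of a left-handed Hopf comultiplication in the algebra of phrases. We also show that a graded pre-Lie comultiplication need not be such a leading term.
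\end{abstract}
\maketitle

\section{Introduction}

Let $\VV$ be the free module on the non-empty words in an alphabet. Its tensor algebra $\PP=T(\VV)$ is the algebra of phrases. A set $L$ of non-empty words determines a comultiplication $\rho_L$ in $\VV$: one cuts a proper factor belonging to $L$ out of a word in all possible ways and tensors it with the remainder. Turaev \cite[Theorem 4.2.1]{tu} proved that if $L$ is stable, that is, closed under insertion and deletion of its own words, then $\rho_L$ is the leading term of a left-handed Hopf comultiplication in $\PP$. We express this conclusion by saying that $\rho_L$ is {\it integrable}. Integrable comultiplications are pre-Lie, and \cite[Remark 2.5.1]{tu} raises the problem of passing in the opposite direction, from pre-Lie coalgebras to left-handed bialgebras.

We replace stability by a necessary and sufficient condition. Call $L$ {\it semistable} if it is closed under deletion and under insertion at interior places. We prove that $\rho_L$ is integrable over every ground ring if and only if $L$ is semistable. More precisely, over any ring of characteristic zero, $\rho_L$ is pre-Lie exactly when $L$ is semistable or consists of one word. In the first case it is integrable. In the second case it is integrable exactly when either the ring contains $\QQ$, or the word is a power of a letter and its length is invertible in the ring (Theorem \ref{main}). The semistable sets that are not stable, such as the set of prime Dyck words, need a comultiplication different from that of \cite[Section 4]{tu}. We obtain it from a construction which also contains Turaev's second Hopf algebra of phrases \cite[Theorem 6.1.1]{tu}.

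Over a field of characteristic zero we go further and give each factor an arbitrary weight. We list the weights yielding pre-Lie comultiplications and show that all these comultiplications are integrable (Theorem \ref{weights}).

One may then expect every positively graded pre-Lie comultiplication over $\QQ$ to be integrable. For the symmetric algebra in place of the tensor algebra, and finite-dimensional homogeneous components, this follows by duality from the work of Oudom and Guin \cite{og}. We disprove it for the tensor algebra (Theorem \ref{counter}). There is a counterexample of dimension $18$. There is also one on the words in a single letter, where the weight depends on both the factor and the remainder.

Several related results should be mentioned. For the set of all words in one letter, Turaev's algebra is the non-commutative Hopf algebra of formal diffeomorphisms \cite{bfk}. Hopf algebras of insertion are treated by operadic methods in \cite{efkp} and \cite{gi}, and languages closed under insertion or deletion are studied in \cite{ikt}. Loday and Ronco \cite{lr} identified the structures dual to left-handed comultiplications in tensor algebras with brace algebras. Every pre-Lie algebra embeds in a brace algebra \cite{lmz}, whereas integrability requires the higher operations to exist on the given module itself. The cubic relation behind our counterexample extends a defining relation of a Hopf algebra of Brown, Gilmartin, and Zhang \cite[Section 5]{bgz}.

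Section 2 collects generalities on integrability. In Section 3 we extract the combinatorial consequences of the pre-Lie identity. In Section 4 we construct the Hopf algebras and complete the classification. Section 5 contains the counterexample.

The ground ring $R$ is commutative and unital. It has {\it characteristic zero} if $\ZZ\to R$ is injective. References to \cite{tu} follow the numbering of the arXiv version.

\section{Integrable comultiplications}

\subsection{Leading terms}
A comultiplication $\rho:U\to U\otimes U$ in an $R$-module $U$ is {\it pre-Lie} if the values of $(\id\otimes\rho)\rho-(\rho\otimes\id)\rho$ are symmetric in the first two tensor factors. The dual multiplication $p\star q=(p\otimes q)\rho$ in $U^*$ then satisfies
\begin{equation}\label{prelie}
[\ell_p,\ell_q]=\ell_{[p,q]},\qquad\text{where}\quad \ell_p(q)=p\star q,\quad [p,q]=p\star q-q\star p.
\end{equation}

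Let $T=T(U)$ and $T_+=\oplus_{m\geq1}U^{\otimes m}$. A {\it left-handed comultiplication} in $T$ is a coassociative algebra homomorphism $\Delta:T\to T\otimes T$ such that
$$\Delta(u)-u\otimes1-1\otimes u\in T_+\otimes U\qquad (u\in U).$$
Its {\it leading term} sends $u\in U$ to the component of $\Delta(u)$ in $U\otimes U$. We call a comultiplication in $U$ {\it integrable} if it arises in this way. Integrable comultiplications are pre-Lie by \cite[Lemma 2.4.1]{tu}. Integrability is preserved under a change of rings $R\to R'$. Rescaling the generators shows that it is also preserved under multiplication by a unit of $R$.

Write $\Delta(u)=u\otimes 1+\Theta(u)$ with $\Theta:U\to T\otimes U$. As in \cite{tu}, direct substitution shows that the coassociativity of $\Delta$ is equivalent to
\begin{equation}\label{coact}
(\Delta\otimes\id)\Theta=(\id\otimes\Theta)\Theta .
\end{equation}

\subsection{The dual bialgebra}\label{dual}
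Let $R$ be a field and $\Delta$ a left-handed comultiplication in $T=T(U)$. The convolution $fg=(f\otimes g)\Delta$ makes $T^*$ an algebra whose unit is the augmentation. The functionals $f$ for which the form $(s,t)\mapsto f(st)$ lies in $T^*\otimes T^*$ constitute a bialgebra $T^\circ$, the finite dual of $T$. The coproduct of $f$ is this form, and we write it as $f\otimes1+1\otimes f+df$.

Identify $V=U^*$ with the space of functionals vanishing on $U^{\otimes m}$ for all $m\neq1$. Then $V$ is the kernel of $d$, that is, the space of primitive elements of $T^\circ$. By \eqref{coact}, the formula $\Phi(f)q=(f\otimes q)\Theta$ defines an algebra homomorphism $\Phi:T^*\to\End(V)$. For $p\in V$ we have $\Phi(p)=\ell_p$, where $\star$ is dual to the leading term of $\Delta$. The restriction map $\pi:T^*\to V$ satisfies
\begin{equation}\label{restr}
\pi(fg)=\Phi(f)\,\pi(g)\qquad\text{whenever } g(1)=0.
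\end{equation}
In particular, the commutator of $p,q\in V$ in $T^\circ$, being primitive, equals $p\star q-q\star p$.

\section{Coalgebras of words}

\subsection{Words and insertions}
Fix a non-empty alphabet $\E$. We denote the empty word by $\phi$ and the length of a word $w$ by $|w|$. Let $\WW$ be the free $R$-module on all words and $\VV$ the one on non-empty words. For a word $r$ set $r^*=\{r^i\}_{i\geq0}$ and $r^+=\{r^i\}_{i\geq1}$.

We use three standard facts; for the first two see \cite[Chapter 1]{lo}. Each non-empty word is a power of a unique word which is not itself a proper power, called its {\it root}. Two non-empty words commute if and only if their roots agree. Two non-commuting words freely generate a subgroup of rank two in the free group on $\E$.

For non-empty words $u,v$ set
$$I_u(v)=\sum_{v=xy}xuy=\sum_w n(u,v;w)\,w .$$
Thus the integer $n(u,v;w)$ counts the insertions of $u$ into $v$ producing $w$. A place $(x,y)$ in $v=xy$, or an insertion at this place, is {\it interior} if $x,y\neq\phi$.

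\begin{lemma}\label{coinc}
Let $u,x,y$ be non-empty words, $v=xy$, and $w=xuy$. Let $r,s$ be the roots of $x,y$.

(i) If $n(v,u;w)\neq0$, then $u\in r^*s^*$.

(ii) If $u\neq v$ and $n(u,v;w)=n(v,u;w)$, then both numbers equal $1$, the insertion of $v$ into $u$ producing $w$ is interior, $r\neq s$, and $u\in r^+s^+$.
\end{lemma}

\begin{proof}
Consider any factorizations $v=x_1y_1$, $u=x'y'$ with $x_1uy_1=x'vy'$. This equality reads $x_1x'y'y_1=x'x_1y_1y'$. Comparing prefixes of length $|x_1x'|$ and the remaining suffixes, we get
\begin{equation}\label{comm}
x_1x'=x'x_1,\qquad y_1y'=y'y_1 .
\end{equation}
This implies (i).

Suppose that in (ii) both numbers are at least $2$. Then $w$ is obtained by inserting $u$ after two prefixes $x_1$ and $x_1p$ of $v$, where $p\neq\phi$. Hence $up=pu$. Likewise $w$ is obtained by inserting $v$ after two prefixes $x'$ and $x'q$ of $u$, where $q\neq\phi$ and $vq=qv$. By \eqref{comm}, both $x_1$ and $x_1p$ commute with both $x'$ and $x'q$. Computing in the free group, we see that $x_1$ and $p$ commute with $q$. So $u,p,q,v$ have the same root $t$, $x_1\in t^*$, and $w=uv=vu$. Now $n(u,v;w)$ is the number of prefixes of $v$ commuting with $u$, which is $|v|/|t|+1$. Similarly $n(v,u;w)=|u|/|t|+1$. Therefore $u=v$, a contradiction.

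Thus both numbers equal $1$. In particular, $u$ commutes with neither $x$ nor $y$, since otherwise $w$ would also be produced by an insertion at an end of $v$. Write $w=x'vy'$ with $u=x'y'$. By \eqref{comm}, $x'\in r^*$ and $y'\in s^*$. It follows that $x',y'\neq\phi$ and $r\neq s$.
\end{proof}

\subsection{Semistable sets of words}\label{semi}
A set $L$ of non-empty words is {\it semistable} if it satisfies two conditions:

\smallskip
(D) if $u\in L$, $xuy\in L$, and $xy\neq\phi$, then $xy\in L$;

(I) if $u\in L$, $xy\in L$, and $x,y\neq\phi$, then $xuy\in L$.
\smallskip

\noindent The {\it stable} sets of \cite{tu} are the semistable sets closed under concatenation. A set is {\it bifix} if none of its words is a proper prefix or a proper suffix of another.

\begin{lemma}\label{dich}
A semistable set is stable or bifix.
\end{lemma}

\begin{proof}
If $L$ is not bifix, then by (D) it contains three words of the form $u,v,uv$. Let $z,z'\in L$. Applying (I) and (D) alternately, we find that $uzv$, $uz$, $uz'z$, and $z'z$ belong to $L$.
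\end{proof}

Any set of one-letter words is semistable and bifix. For another example, assign an integer height to every letter and extend it additively to words. The non-empty words of height zero whose non-empty proper prefixes all have positive height form a bifix semistable set. For two letters of heights $1$ and $-1$ these are the prime Dyck words. A non-empty bifix set is never stable.

\subsection{The pre-Lie identity}
A {\it weight} is a function $\kappa$ from the non-empty words to $R$. Its {\it support} consists of the words $u$ with $\kappa(u)\neq0$. Define a comultiplication in $\VV$ by
$$\rho_\kappa(w)=\sum_{w=xuy,\ u\neq\phi,\ xy\neq\phi}\kappa(u)\,u\otimes xy .$$
If $\kappa$ is the characteristic function of $L$, then $\rho_\kappa=\rho_L$.

\begin{lemma}
The comultiplication $\rho_\kappa$ is pre-Lie if and only if for all non-empty words $u,v,w$,
\begin{equation}\label{crit}
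\kappa(u)\big(\kappa(v)-\kappa(w)\big)\,n(u,v;w)=\kappa(v)\big(\kappa(u)-\kappa(w)\big)\,n(v,u;w).
\end{equation}
\end{lemma}

\begin{proof}
The transpose of $\rho_\kappa$ in the basis of words is the product $u\star v=\kappa(u)I_u(v)$ in $\VV$. So $\rho_\kappa$ is pre-Lie exactly when this product satisfies \eqref{prelie}. Extend $u\mapsto I_u$ linearly to $\VV$. This map is injective, since $I_f(AA)-I_f(A)A=AAf$ for any letter $A$. The operator $I_uI_v-I_{I_u(v)}$ inserts $u$ and $v$ at distinct places and is symmetric in $u,v$. This gives Gerstenhaber's identity $[I_u,I_v]=I_{I_u(v)-I_v(u)}$, see \cite{ge}. Hence \eqref{prelie} is equivalent to the equalities
$$\kappa(u)\kappa(v)\big(n(u,v;w)-n(v,u;w)\big)=\kappa(w)\big(\kappa(u)n(u,v;w)-\kappa(v)n(v,u;w)\big),$$
which are a rearrangement of \eqref{crit}.
\end{proof}

\subsection{Supports of pre-Lie weights}
The pre-Lie identity only detects the difference between inserting $u$ into $v$ and inserting $v$ into $u$. Despite the resulting cancellations, it forces (I) as soon as there are two words.

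\begin{theor}\label{support}
Let $R$ have characteristic zero. Suppose that $\kappa$ is a characteristic function or that $R$ is a field. If $\rho_\kappa$ is pre-Lie and the support $L$ of $\kappa$ has at least two words, then $L$ is semistable.
\end{theor}

\begin{proof}
For $u\in L$ and $v\notin L$, Formula \eqref{crit} shows that $n(u,v;w)=0$ for all $w\in L$. This is (D). For $u,v\in L$ and $w\notin L$, it shows that $n(u,v;w)=n(v,u;w)$.

Say that an interior insertion of one word of $L$ into a word of $L$ {\it fails} if the result is not in $L$. Lemma \ref{coinc}(ii) has two consequences for distinct $u,v\in L$.

\smallskip
(a) If the insertion of $u$ into $v$ at $(x,y)$ fails, then the roots $r,s$ of $x,y$ are distinct and $u\in r^+s^+$.

(b) At most $|u|-1$ interior insertions of $u$ into $v$ fail. Indeed, their results are pairwise distinct, and each is produced by an interior insertion of $v$ into $u$.
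\smallskip

Suppose that (I) is false. Fix $v\in L$ and an interior place $(x,y)$ in $v$ such that
$$F=\{u\in L \V xuy\notin L\}$$
is non-empty. Let $r,s$ be the roots of $x,y$. We have

\smallskip
(c) if $x'y'\in F$, $z\in L$, and $x'zy'\in L$, then $x'zy'\in F$.
\smallskip

\noindent Otherwise $xx'zy'y\in L$, and deleting $z$ would give $xx'y'y\in L$.

If $r=s$, then $F=\{v\}$ by (a). Pick $z\in L$ distinct from $v$. Since $z\notin F$, we have $xzy\in L$. Then $xzy\in F$ by (c), which is absurd. Therefore $r\neq s$. By (a) and the inclusion $v\in r^+s^+$, we have $F\subset r^+s^+$.

We claim that $L\subset r^*s^*$. Let $z\in L\setminus r^*s^*$ and let $r^is^j\in F$, where $i,j\geq1$. By (a), $r^izs^j\in L$. By (c), this word lies in $F\subset r^+s^+$. Hence $z=r^ks^l$ in the free group for some integers $k,l$, at least one of which is negative. Repeating the argument gives $r^{i+mk}s^{j+ml}\in F$ for all $m\geq0$. Since $r,s$ are free generators, this contradicts $F\subset r^+s^+$ and proves the claim.

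Suppose that $L$ has words of different lengths. By (b), a shorter word of $L$ can always be inserted without failure into a longer one. So the lengths are unbounded, and $L$ contains a word $r^is^j$ with $\max(i,j)>|v|$. If $i>|v|$, then by (b) we have $r^kvr^{i-k}s^j\in L$ for some $k$ with $0<k<i$. If $j>|v|$, then similarly $r^is^kvs^{j-k}\in L$ for some $k$ with $0<k<j$. Neither word lies in $r^*s^*$, because $v\in r^+s^+$ and $r,s$ are free generators. This is a contradiction.

Thus all words of $L$ have length $|v|\geq2$, and all interior insertions fail. Take distinct $u_1,u_2\in L$ and insert $u_2$ after the first letter $A$ of $u_1$. By (a), $u_1=At^j$ and $u_2=A^it^k$, where $i,j,k\geq1$ and $t\notin A^*$. As $u_1,u_2$ are distinct and equally long, $i\geq2$. So the initial run of equal letters is longer in $u_2$ than in $u_1$. Exchanging $u_1$ and $u_2$ gives the final contradiction.
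\end{proof}

\subsection{Values of pre-Lie weights}
Call a weight $\kappa$ {\it invariant} if $\kappa(xuy)=\kappa(xy)$ whenever $\kappa(u)\neq0$ and $x,y\neq\phi$. For instance, the characteristic function of a semistable set is invariant.

\begin{theor}\label{values}
Let $R$ be a field of characteristic zero. If $\rho_\kappa$ is pre-Lie, then one of the following holds:

(1) $\kappa$ is a scalar multiple of the characteristic function of a stable set;

(2) $\kappa$ is invariant and has bifix support;

(3) the support of $\kappa$ consists of one word.
\end{theor}

\begin{proof}
We may assume that the support $L$ has at least two words. It is then semistable. Set $\nu=1/\kappa$ on $L$. For $u,v,w\in L$, Formula \eqref{crit} becomes
\begin{equation}\label{nu}
\big(\nu(w)-\nu(v)\big)\,n(u,v;w)=\big(\nu(w)-\nu(u)\big)\,n(v,u;w).
\end{equation}

Suppose first that some $v_0\in L$ contains two distinct letters. Call a set of words {\it thin} if the number of its words of length at most $m$ is bounded by a polynomial in $m$. Write $v_0=x_0y_0$ where $x_0$ is a letter. Since $x_0,y_0$ do not commute, neither do $v_0$ and $v_1=x_0v_0y_0$. By (I), $L$ contains $x_0zy_0$ for every concatenation $z$ of copies of $v_0,v_1$. Hence $L$ is not thin.

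For non-empty words $x,y$ with roots $r,s$, let $E(x,y)$ be the thin set $r^*s^*$. By Lemma \ref{coinc}(i) and \eqref{nu},
\begin{equation}\label{gen}
\kappa(xzy)=\kappa(xy)\qquad\text{if } xy\in L \text{ and } z\in L\setminus E(x,y).
\end{equation}
Let $u,xy\in L$ with $x,y\neq\phi$. Choose $z\in L$ outside $E(x,y)\cup E(x,uy)$ so that the root of $xz$ is not a prefix of $u$. Then choose $z'\in L$ outside $E(xz,y)\cup E(xzu,y)$ so that the root of $z'y$ is not a suffix of $u$. Each choice excludes only a thin set. We have $u\notin E(xz,z'y)$, and five applications of \eqref{gen} give
$$\kappa(xy)=\kappa(xzy)=\kappa(xzz'y)=\kappa(xzuz'y)=\kappa(xzuy)=\kappa(xuy).$$
If $u\in L$ and $xy\notin L$, then $\kappa(xy)=0=\kappa(xuy)$ by (D). So $\kappa$ is invariant. If $L$ is bifix, then (2) holds. Otherwise $L$ is stable, and summing \eqref{nu} over $w\in L$ yields
$$\nu(uv)+\nu(vu)-2\nu(v)=\nu(uv)+\nu(vu)-2\nu(u).$$
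Hence (1) holds.

Suppose now that every word of $L$ is a power of a letter. If all these words have length one, then (2) holds. Otherwise (I) implies that $L\subset A^+$ for a letter $A$. Such an $L$ is not bifix, so it is stable. Its lengths are closed under sums and positive differences, whence $L=\{A^{mk}\}_{k\geq1}$ for some $m\geq1$. Put $e=1/m$ and $\nu_k=\nu(A^{mk})-\nu(A^m)$. Then $\nu_1=0$, and \eqref{nu} reads
$$(l-k)\nu_{k+l}=(l+e)\nu_l-(k+e)\nu_k .$$
For $k=1$ we get $(l-1)\nu_{l+1}=(l+e)\nu_l$. In particular, $\nu_3=(2+e)\nu_2$ and $6\nu_5=(3+e)(4+e)\nu_3$. For $(k,l)=(2,3)$ we get $\nu_5=(2+e)\nu_3$. Thus $e(e+1)\nu_3=0$. It follows that all $\nu_k$ vanish, and (1) holds.
\end{proof}

\section{Hopf algebras of phrases}

\subsection{Loose cuts}
Let $U$ be either $\WW$ or $\VV$. In the second case we interpret the empty word as $0\in U$. Products in $T(U)$ are written as phrases $(u_1\V\dots\V u_k)$. Fix a linear map $\lambda:\VV\to U$.

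A {\it loose cut} $c$ of a word $w$ is a possibly empty set of disjoint non-empty intervals in $\{1,\dots,|w|\}$. In contrast to \cite[Section 4.2]{tu}, the intervals may be adjacent. Let $v_1,\dots,v_k$ be the corresponding factors of $w$ from left to right. Set $l_c(w)=(\lambda(v_1)\V\dots\V\lambda(v_k))$, and let $r_c(w)$ be the word remaining after their deletion. The cut is {\it inner} if its intervals contain neither $1$ nor $|w|$. Define $\Theta:U\to T(U)\otimes U$ and $\Theta^\circ:\VV\to T(U)\otimes\VV$ by
$$\Theta(w)=\sum_c l_c(w)\otimes r_c(w),\qquad \Theta^\circ(w)=\sum_{c\ \mathrm{inner}}l_c(w)\otimes r_c(w).$$
Let $\Delta$ be the algebra homomorphism defined by $\Delta(w)=w\otimes1+\Theta(w)$.

\begin{theor}\label{loose}
If $\Theta\lambda=(\id\otimes\lambda)\Theta^\circ$, then $\Delta$ is a left-handed comultiplication in $T(U)$ with leading term $w\mapsto\sum_{w=xvy,\,v\neq\phi}\lambda(v)\otimes xy$.
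\end{theor}

\begin{proof}
Only \eqref{coact} needs checking. We compare iterated cuts, following the method of \cite{tu}. By assumption,
$$\Delta(\lambda(v))=\lambda(v)\otimes1+\sum_{c\ \mathrm{inner}}l_c(v)\otimes\lambda(r_c(v)).$$
So the terms of $(\Delta\otimes\id)\Theta(w)$ are indexed by the following data: a loose cut $b$ of $w$ in which each interval is either marked or equipped with an inner cut. The terms of $(\id\otimes\Theta)\Theta(w)$ are indexed by pairs $(c,e)$, where $c$ is a loose cut of $w$ and $e$ is a loose cut of $r_c(w)$.

Given data of the first kind, let $c$ consist of the marked intervals and all intervals of the inner cuts. Let $e$ consist of the remainders of the unmarked intervals. Conversely, given $(c,e)$, view each interval of $e$ as a set of positions in $w$, and take the smallest interval of $w$ containing it. The resulting intervals are disjoint, and their endpoints are not covered by $c$. The intervals of $c$ meeting one of them therefore form an inner cut of it. Mark the other intervals of $c$.

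These constructions are mutually inverse. The corresponding terms both equal $l_c(w)\otimes l_e(r_c(w))\otimes r_b(w)$. For $U=\VV$, the terms with $r_b(w)=\phi$ vanish on both sides.
\end{proof}

\begin{corol}\label{bifix}
Over any ring $R$, if $\kappa$ is an invariant weight with bifix support, then $\rho_\kappa$ is integrable.
\end{corol}

\begin{proof}
Take $U=\VV$ and $\lambda(v)=\kappa(v)v$. Only cuts whose factors lie in the support $L$ contribute to $\Theta$ and $\Theta^\circ$. By invariance, $(\id\otimes\lambda)\Theta^\circ(v)=\kappa(v)\Theta^\circ(v)$. If $v\in L$, then a non-inner cut of $v$ with factors in $L$ consists of $v$ itself, because $L$ is bifix. Its remainder is empty, so $\Theta(v)=\Theta^\circ(v)$. Hence $\Theta\lambda(v)=\kappa(v)\Theta^\circ(v)$ for all $v$.
\end{proof}

\subsection{Sets consisting of one word}
If $L=\{u\}$, then \eqref{crit} holds trivially and $\rho_L$ is pre-Lie. Its integrability depends on the ring.

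\begin{theor}\label{one}
Let $R$ be arbitrary and $L=\{u\}$. Then $\rho_L$ is integrable if and only if either $R$ is a $\QQ$-algebra, or $u=A^m$ for a letter $A$ and an integer $m$ invertible in $R$.
\end{theor}

\begin{proof}
We have $\rho_L(w)=u\otimes\partial w$, where $\partial:\VV\to\VV$ is the transpose of $I_u$. Over $\QQ$ set
$$\Delta(w)=w\otimes1+\sum_{k\geq0}(\underbrace{u\V\dots\V u}_{k})\otimes\frac{\partial^kw}{k!}.$$
The sum is finite. Since $\partial u=0$, the word $u$ is primitive, and \eqref{coact} follows from the binomial formula.

For $u=A^m$ this comultiplication is defined over $\ZZ[1/m]$. To see this, write a word as $v=A^{n_0}B_1A^{n_1}\cdots B_jA^{n_j}$ with $n_i\geq0$ and letters $B_i\neq A$. The operator $I_u$ acts on such words as a sum of commuting operators, the $i$-th of which replaces $A^{n_i}$ by $(n_i+1)A^{n_i+m}$. So the coefficients of $I_u^k(v)/k!$ are products of numbers
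$$\frac{(n+1)(n+1+m)\cdots(n+1+(h-1)m)}{h!}=(-m)^h\binom{-(n+1)/m}{h}.$$
These are $p$-adic integers for every prime $p$ not dividing $m$. This proves sufficiency.

Suppose that neither condition holds and $\rho_L$ is integrable. There is a prime $p$ which is not invertible in $R$ and which divides $m$ in the case $u=A^m$. Factoring by a maximal ideal, we may assume that $R$ is a field of characteristic $p$. We use the standard $p$-th power argument; compare \cite{ce}. In the notation of Section \ref{dual}, let $f\in V$ be the coefficient of $u$. As $f$ is primitive, so is $g=f^p$. Hence $\ell_f^{\,p}=\Phi(g)=\ell_g$, which means that $\partial^p=g(u)\partial$. Comparing lengths gives $\partial^p=0$, so $I_u^p=0$.

If $u=A^m$, then $I_u^p(A^p)=\prod_{i=0}^{p-1}(p+1+im)\,A^{p+pm}\neq0$, a contradiction. Otherwise $u$ begins with $A^iB$ for some $i\geq1$ and letters $A\neq B$. If a word begins with exactly $l$ letters $A$, then precisely one insertion of $u$ into it begins with $l+i$ letters $A$, and the others begin with fewer. Thus $I_u^p(A)$ contains a word with coefficient $1$, again a contradiction.
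\end{proof}

\subsection{The classification}
We can now give the exact range of Turaev's theorem.

\begin{theor}\label{main}
Let $R$ have characteristic zero and let $L$ be a set of non-empty words. The comultiplication $\rho_L$ is pre-Lie if and only if $L$ is semistable or consists of one word. It is integrable if and only if one of the following holds:

(1) $L$ is semistable;

(2) $L=\{A^m\}$, where $A$ is a letter and $m$ is invertible in $R$;

(3) $L$ consists of one word and $R\supset\QQ$.

\noindent In case (1), $\rho_L$ is integrable over every ring. In all three cases the comultiplication can be chosen to make $\PP$ a Hopf algebra graded by the number of letters.
\end{theor}

\begin{proof}
A semistable set is stable or bifix by Lemma \ref{dich}. Over any ring, $\rho_L$ is integrable in the first case by \cite[Theorem 4.2.1]{tu} and in the second case by Corollary \ref{bifix}. Sets of one word are covered by Theorem \ref{one}. For all other sets, $\rho_L$ is not pre-Lie by Theorem \ref{support}, and so is not integrable. All the comultiplications used preserve the total number of letters. They make $\PP$ a connected graded bialgebra, which therefore has an antipode.
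\end{proof}

A set consisting of a single letter is semistable. Hence we obtain the following.

\begin{corol}
The comultiplication $\rho_L$ is integrable over all rings if and only if it is integrable over $\ZZ$, and this holds if and only if $L$ is semistable.
\end{corol}

\begin{theor}\label{weights}
Let $\kappa$ be a weight with values in a field of characteristic zero. Then $\rho_\kappa$ is integrable if and only if it is pre-Lie, and this holds if and only if $\kappa$ has one of the three forms in Theorem \ref{values}.
\end{theor}

\begin{proof}
By Theorem \ref{values}, it remains to integrate these three forms. After rescaling in the first and third cases, this is done by \cite[Theorem 4.2.1]{tu}, Corollary \ref{bifix}, and Theorem \ref{one}, respectively.
\end{proof}

\subsection{Examples}
1. Let $L$ be the set of prime Dyck words in the letters $A,B$ of heights $1,-1$. For $w=AABABB$, Corollary \ref{bifix} gives
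$$\Delta(w)=w\otimes1+1\otimes w+2\,AB\otimes AABB+(AB\V AB)\otimes AB.$$
The last term comes from two adjacent factors.

2. Let $\kappa$ be any invariant weight vanishing on letters. Take $U=\WW$, and set $\lambda(A)=0$ and $\lambda(AvB)=\kappa(AvB)\,v$ for letters $A,B$ and any word $v$. The inner cuts of $AvB$ are the loose cuts of $v$, so invariance gives the hypothesis of Theorem \ref{loose}. For $\kappa(AvB)=\mu(A,B)$, where $\mu:\E\times\E\to R$ is arbitrary, we recover \cite[Theorem 6.1.1]{tu}. This weight remains invariant after multiplication by the characteristic function of a semistable set. Thus a form $\mu$ and a semistable set can be used simultaneously.

\section{Non-integrable pre-Lie coalgebras}

In this section $R$ is a field of characteristic zero.

\subsection{A cubic relation}
Let $\rho$ be a pre-Lie comultiplication in $U$. Set $V=U^*$ and $\LL=\{\ell_v\}_{v\in V}\subset\End(V)$. We view $\Lambda^2V$ as the span of the tensors $p\wedge q=p\otimes q-q\otimes p$, and write $[v,p\wedge q]=[v,p]\wedge q+p\wedge[v,q]$.

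\begin{lemma}\label{cubic}
If $\rho$ is integrable, then there is a linear map $\xi\mapsto\Omega_\xi$ from $\Lambda^2V$ to $\End(V)$ with the following properties.

(i) $[\ell_v,\Omega_\xi]=\Omega_{[v,\xi]}-\ell_{\Omega_\xi v}$ for all $v\in V$ and $\xi\in\Lambda^2V$.

(ii) Let $a,b,c\in V$ satisfy $[a,b]=c$ and $[a,c]=[b,c]=0$. Set $Z=\Omega_{a\wedge c}$, $W=\Omega_{b\wedge c}$, and $\eta=(Zb-Wa)\wedge c+b\wedge Zc-a\wedge Wc$. Then
$$[Z,W]\equiv\tfrac13\,\ell_c^{\,3}+\Omega_\eta\pmod{\LL}.$$
\end{lemma}

\begin{proof}
We use Section \ref{dual}. A tensor $\xi\in\Lambda^2V$ is a functional on $U^{\otimes2}$. Extend it by zero on the other tensor powers to obtain $\omega_\xi\in T^\circ$. Then $d\omega_\xi=\xi$ and $\pi(\omega_\xi)=0$. Set $\Omega_\xi=\Phi(\omega_\xi)$.

For $v\in V$ we have $d[v,\omega_\xi]=[v,\xi]$. So $[v,\omega_\xi]-\omega_{[v,\xi]}$ is primitive and equals its image under $\pi$. By \eqref{restr},
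\begin{equation}\label{vomega}
[v,\omega_\xi]=\omega_{[v,\xi]}-\Omega_\xi v .
\end{equation}
Applying $\Phi$ gives (i).

Put $z=\omega_{a\wedge c}$ and $w=\omega_{b\wedge c}$. For $p\in\{a,b,c\}$ we have $[p,a\wedge c]=[p,b\wedge c]=0$. Hence $[z,p]=Zp$ and $[w,p]=Wp$ by \eqref{vomega}. Taking the commutator of the coproducts of $z$ and $w$, we find
\begin{align*}
d[z,w]&=[z\otimes1+1\otimes z,\,b\wedge c]-[w\otimes1+1\otimes w,\,a\wedge c]+[a\wedge c,\,b\wedge c]\\
&=\eta+c\otimes c^2+c^2\otimes c\;=\;d\big(\omega_\eta+\tfrac13c^3\big).
\end{align*}
Thus $[z,w]-\omega_\eta-\frac13c^3\in V$. Applying $\Phi$ gives (ii).
\end{proof}

Without the correction terms, the last relation is the relation $[z,w]=\frac13c^3$ of the Hopf algebra in \cite[Section 5]{bgz}.

\subsection{The counterexample}
Let $P$ be a vector space with basis $a,b,c$, let $M=R[x,y]/(x,y)^5$, and let $N$ be any vector space with an injective endomorphism $\sigma$. Define a multiplication in $V=P\oplus M\oplus N$ as follows. Set $\ell_v=0$ for $v\in M\oplus N$. The operators $\ell_a,\ell_b,\ell_c$ preserve the three summands and act by
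$$\begin{array}{c|ccc}
 & P & M & N\\ \hline
\ell_a & \ b\mapsto c,\ \ a,c\mapsto0\ \ & y\,\partial/\partial x & \sigma\\
\ell_b & 0 & x & 0\\
\ell_c & 0 & y & 0
\end{array}$$
Then $[a,b]=c$, $[a,c]=[b,c]=0$, and the operators $\ell_a,\ell_b,\ell_c$ satisfy the same relations. Since $M\oplus N$ is an ideal acting by zero, \eqref{prelie} holds. So $V$ is a pre-Lie algebra.

\begin{lemma}\label{noomega}
For this algebra there is no map $\Omega$ with properties (i) and (ii) of Lemma \ref{cubic}.
\end{lemma}

\begin{proof}
Suppose that $\Omega$ exists, and let $X$ be either $Z$ or $W$. By (i),
\begin{equation}\label{der}
[X,\ell_p]=\ell_{Xp}\qquad(p\in P).
\end{equation}
Also by (i), $Z\equiv[\ell_a,\Omega_{a\wedge b}]$ and $W\equiv[\ell_b,\Omega_{a\wedge b}]$ modulo $\LL$.

Let $X_P$ be the block of $X$ mapping $P$ to $P$. On $P$, every operator in $\LL$ has trace zero, kills $a$, and has image in $Rc$. The two congruences therefore show that $X_P$ has trace zero and $X_Pa\in Rc$. By \eqref{der}, $X_P$ is a derivation of $(P,\star)$. Applying it to $b\star b=0$ gives $X_Pb\in\beta b+Rc$ for some $\beta\in R$. Applying it to $a\star b=c$ gives $X_Pc=\beta c$. The trace is $2\beta$, so $\beta=0$. Thus $X_P$ kills $c$ and has image in $Rc$, whence $X_P=[q,\,\cdot\,]$ for some $q\in P$. By \eqref{der}, the operator $X^0=X-\ell_q$ commutes with $\LL$.

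We next show that $\Omega_\eta\in\LL$. The vectors $X^0a$ and $X^0c$ are killed by $\ell_c$ and $\ell_a$, while $X^0b$ is killed by $\ell_c$ and $\ell_a^2$. Their components in $N$ vanish because $\sigma$ is injective. The kernel of $\ell_c$ on $M$ consists of the forms of degree $4$. Together with the description of $X_P$, this gives
$$Xa\in Rc+Ry^4,\qquad Xb\in Rc+Ry^4+Rxy^3,\qquad Xc\in Ry^4.$$
Consequently $\eta$ is a linear combination of the four tensors
\begin{align*}
[y^3,a\wedge c]&=y^4\wedge a, & [xy^3,a\wedge b]&=-y^4\wedge b,\\
[xy^3,a\wedge c]&=-y^4\wedge c, & [x^2y^2,a\wedge c]&=-2\,xy^3\wedge c.
\end{align*}
For $m\in M$ we have $\ell_m=0$, so (i) gives $\Omega_{[m,\xi]}\in\LL$ for all $\xi$. Hence $\Omega_\eta\in\LL$.

Now (ii) implies that $[Z^0,W^0]=\frac13\ell_c^{\,3}+\ell_p$ for some $p\in P$. Multiplying by $\ell_c$, we obtain
\begin{equation}\label{last}
Z^0\ell_cW^0-W^0\ell_cZ^0=\tfrac13\,\ell_c^{\,4}+\ell_c\ell_p .
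\end{equation}
The blocks of $Z^0$ and $W^0$ mapping $M$ to $M$ commute with multiplication by $x$ and $y$. They are therefore multiplications by some $f,g\in M$. As $\ell_c$ vanishes on $P\oplus N$, the corresponding block of the left-hand side of \eqref{last} is $fyg-gyf=0$. The right-hand side sends $1\in M$ to a vector in $\frac13y^4+Rxy+Ry^2$, which is non-zero. This is a contradiction.
\end{proof}

\begin{theor}\label{counter}
Over any field of characteristic zero there is a non-integrable pre-Lie coalgebra of dimension $18$ graded by positive integers. For the alphabet $\{A\}$, there is a non-integrable pre-Lie comultiplication in $\VV$ of the form
$$\rho(A^n)=\sum_{0<k<n}\gamma_{k,n-k}\,A^k\otimes A^{n-k}$$
with non-negative integers $\gamma_{k,l}$.
\end{theor}

\begin{proof}
Assign to $a,b,c$ the degrees $7,1,8$, and to the monomial $x^iy^j$ with $i+j\leq4$ the degree $2+i+8j$. The multiplication in $P\oplus M$ is homogeneous. By Lemmas \ref{cubic} and \ref{noomega} with $N=0$, its dual coalgebra is not integrable.

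These $18$ degrees are distinct and form the set
$$S=\{1,2,3,4,5,6,7,8,10,11,12,13,18,19,20,26,27,34\}.$$
Let $e_n\in\VV^*$ be the coefficient of $A^n$. Identify each basis vector of $P\oplus M$ with the $e_n$ of the same degree. Then $\VV^*=P\oplus M\oplus N$, where $N=\prod_{n\notin S}Re_n$. If $n\geq1$ and $n\notin S$, then $n+7\notin S$. So the shift $e_n\mapsto e_{n+7}$ defines an injective endomorphism $\sigma$ of $N$. The resulting multiplication has the form $e_k\star e_l=\gamma_{k,l}e_{k+l}$ and is dual to a pre-Lie comultiplication of the stated form. The same two lemmas apply.
\end{proof}

\subsection{Remarks}
1. Theorem \ref{counter} excludes all left-handed comultiplications in the tensor algebra, whether or not they respect the grading.

2. The sufficiency results for semistable sets and Theorem \ref{one} hold over every ring. We have not classified the remaining sets in positive characteristic, where Theorem \ref{support} is false. For example, for the alphabet $\{A\}$, the characteristic function of $\{A^p,A^{2p}\}$ satisfies \eqref{crit} in characteristic $p$, although this set is not semistable.

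\end{document}
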